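\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Essential self-adjointness of Schr\"odinger operators\\
on incomplete graphs and manifolds:\\
volume and potential add in quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Keywords:} Weighted graph; Cauchy boundary; Agmon
distance; capacity; random path; essential self-adjointness.}
\footnotetext{\textbf{Math Subject Classification (2020):} 05C63, 31C20,
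35J10, 47B25, 58J05.}}

\begin{abstract}
We give a criterion of essential self-adjointness for magnetic Schr\"odinger
operators with nonnegative potential on an arbitrary locally finite weighted
graph or Riemannian manifold. Let $v(r)$ be the volume of the
$r$-neighborhood of the Cauchy boundary and $a(r)$ the Agmon distance to this
neighborhood. The operator is essentially self-adjoint if
\[
\int_0^1 r\,\exp\sqrt{\log_+^2\big(r^2/v(r)\big)+4a(r)^2}\;dr=\infty,
\]
and more generally if the boundary has zero capacity in a corresponding sense.
No regularity of the boundary is required. In particular, a boundary of
codimension four is always negligible, and we find the optimal inverse square
potential for every codimension between two and four. On graphs satisfying
volume doubling and a Poincar\'e inequality, the capacity condition is
necessary and sufficient for the Laplacian.
\end{abstract}

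\section{Introduction}

This article deals with the following question: how incomplete can a weighted
graph be, for a given potential, before the Schr\"odinger operator ceases to be
essentially self-adjoint?

Our main result, Theorem \ref{main}, gives a sufficient condition of capacity
type, valid on every locally finite graph. Its simplest form is
\begin{equation}\label{test}
\int_0^1 r\,\exp\sqrt{\log_+^2\frac{r^2}{v(r)}+4a(r)^2}\;dr=\infty .
\end{equation}
Here $D$ denotes the distance to the Cauchy boundary, $v(r)$ is the volume of
$\{D<r\}$, and $a(r)$ is a lower bound for the Agmon distance to this set. A
small boundary and a large potential both help to confine the particle, and
(\ref{test}) says that the two effects add like the sides of a right triangle.
Without potential, essential self-adjointness follows from
\begin{equation}\label{four}
\int_0^1\frac{r^3\,dr}{v(r)}=\infty .
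\end{equation}
For $2<k\le4$, it follows from
\begin{equation}\label{codim}
v(r)=O(r^k),\qquad W\ge\frac{k(4-k)}{8D^2}-C .
\end{equation}
Neither the integral in (\ref{four}) nor the constant in (\ref{codim}) can be
improved. The same results hold on every Riemannian manifold, with $4$ in place
of $8$; the difference comes from the usual normalization of lengths on graphs.

Gaffney's theorem \cite{Ga} was carried over to metrically complete graphs of
bounded degree by Torki-Hamza \cite{To}. Huang, Keller, Masamune and
Wojciechowski \cite{HKMW} treated all locally finite graphs by means of adapted
lengths, and their theorem is the case of an empty boundary in ours. For
incomplete graphs, Colin de Verdi\`ere, Torki-Hamza and Truc \cite{CTT2,CTT3}
introduced the condition $W\ge 1/(2D^2)-C$, which was later freed from the
degree bound \cite{MT,Sc}. It takes no account of the size of the boundary, and
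it appears as the limit $k\to2$ of (\ref{codim}). Codimension greater than two
is used in \cite{HKMW} to obtain uniqueness of the Markovian extension, a
weaker property. We know of no earlier criterion of essential self-adjointness
on general graphs in terms of the volume near the boundary.

In the continuous case the model is the theorem of Kalf, Walter, Schmincke and
Simon on $\mathbb R^k\setminus\{0\}$ \cite[Theorem X.30]{RS}. Codimension four
is known to be critical for a closed set removed from a complete manifold
\cite{CdV,Ma,HMS,PVV,BLV}, or from certain metric measure spaces \cite{HMS};
potentials growing near the removed set are considered in \cite{BV}. Without an
ambient space, Pigola, Valtorta and Veronelli \cite{PVV} require
$q$-parabolicity for some $q>4$, which stops short of the critical codimension.
At the other extreme, (\ref{test}) without its volume term is the condition of
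G.~and I.~Nenciu \cite{NN}, based on Agmon's estimates \cite{Ag}. In that
approach the required potential is lowered by means of a Hardy inequality, as
in \cite{NN,PRS}. Such an inequality does not follow from a volume bound, and
we use none.

Instead we split the current of a square summable solution into random paths.
The method of random paths is classical for electrical networks \cite{LP}. Gu,
Hao, Huang and Sun \cite{GHHS1,GHHS2} recently combined it with inequalities on
each path to study Lane--Emden inequalities and stochastic completeness, and we
borrow this general scheme from them. The new points are a decomposition in
which the potential amplifies the current along each path, and the estimate
that couples this amplification to the volume.

In Section 2, we define Agmon functions and the energy of a measure on the
boundary.

In Section 3, we construct the random paths associated with an operator which
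is not essentially self-adjoint.

In Section 4, we show that the law of their end point has finite energy.

Section 5 contains the main theorem and the criteria
(\ref{test})--(\ref{codim}), and Section 6 their Riemannian version.

In Section 7, we prove the converse for Laplacians under volume doubling and a
Poincar\'e inequality. We close with examples which show that the criteria are
sharp and that there is no converse on general graphs.

\section{Preliminaries}

Let $G=(V,E)$ be an infinite, connected, locally finite graph, with a vertex
weight $\omega>0$ and an edge conductance $c>0$. As in \cite{To}, $l^2_\omega$
is the space of functions on $V$ with $\sum_x\omega_x^2|f(x)|^2<\infty$, and
$C_0(V)$ is the subspace of finitely supported functions. Given a real
potential $W$ and real numbers $\alpha_{xy}=-\alpha_{yx}$, we consider on
$C_0(V)$ the symmetric operator
\[
(Hf)(x)=\frac1{\omega_x^2}\sum_{y\sim x}c_{xy}
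\big(f(x)-e^{i\alpha_{xy}}f(y)\big)+W(x)f(x).
\]
For $\alpha=0$ and $W=0$ it is the Laplacian $\Delta_{\omega,c}$. Our potentials
are bounded from below. Adding a constant does not affect essential
self-adjointness, so we may take $W\ge0$. Then $H$ is essentially self-adjoint
if and only if $(H+1)\psi=0$ has no nonzero solution in $l^2_\omega$
\cite[Theorem X.26]{RS}.

\begin{defi}
A length $\sigma:E\to(0,\infty)$ is \emph{adapted} if
\begin{equation}\label{adapted}
\sum_{y\sim x}c_{xy}\sigma_{xy}^2\le\omega_x^2\qquad(x\in V).
\end{equation}
\end{defi}

Adapted lengths always exist, and we fix one. Following \cite{Fo,KN}, we
replace each edge by a segment of length $\sigma_{xy}$ carrying the measure
$c_{xy}\sigma_{xy}\,ds$. This gives a metric graph $X$, with path distance $d$
and measure $\mu$. Let $\overline X$ be its completion,
$\partial X=\overline X\setminus X$ its \emph{Cauchy boundary}, and
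$D=d(\cdot,\partial X)$, which takes values in $(0,\infty]$ on $X$. For
$A\subset\partial X$ we put
\[
A^r=\{z\in X;\ d(z,A)<r\},\qquad v(r)=\mu(\{D<r\}).
\]

\begin{rem}
Along an edge $\{x,y\}$ we have $D=\min(D(x)+s,\,D(y)+\sigma_{xy}-s)$. Hence $D$
is concave on edges, and (\ref{adapted}) gives
$v(r)\le\sum_{D(x)<r}\omega_x^2$. Upper bounds on $v$ can therefore be checked
on the vertices.
\end{rem}

\begin{defi}\label{agmon}
Let $W\ge0$. A continuous function $\eta:X\to[0,\infty)$ is an \emph{Agmon
function} for $W$ if:
\begin{enumerate}
\item[(a)] whenever $x\sim y$ and $\eta(y)>\eta(x)$,
\[
\cosh^2\big(\eta(y)-\eta(x)\big)\le
\big(1+\sigma_{xy}^2\min(W(x),W(y))\big)\big(1+\sigma_{xy}^2W(y)\big);
\]
\item[(b)] for some $p>1$, the function $e^{-p\eta}$ is concave on every edge.
\end{enumerate}
\end{defi}

Condition (a) is a discrete form of $|\eta'|^2\le2W$. Condition (b) is only a
rule of interpolation, since any function on $V$ can be extended so that
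$e^{-p\eta}$ is affine on edges. The function $\eta=0$ is always allowed.

\begin{prop}\label{inverse}
If $0\le\lambda<1$ and $W\ge\lambda^2/(2D^2)$ on $V$, then
$\eta=\lambda\log_+(1/D)$ is an Agmon function for $W$.
\end{prop}

\begin{proof}
We may assume $\lambda>0$. With $p=1/\lambda$ we have $e^{-p\eta}=\min(1,D)$,
which gives (b). If $\eta(y)>\eta(x)$, then $\ell=\log(D(x)/D(y))$ is positive,
$\eta(y)-\eta(x)\le\lambda\ell$ and $\sigma_{xy}\ge D(x)-D(y)$. So the right
side of (a) is at least
\[
1+\frac{\lambda^2}2\Big((1-e^{-\ell})^2+(e^{\ell}-1)^2\Big)
\ge1+\lambda^2\sinh^2\ell\ge\cosh^2(\lambda\ell).\qedhere
\]
\end{proof}

For $t,a\ge0$ we set, with $0^0=1$,
\begin{equation}\label{psi}
\Psi(t,a)=\exp\sqrt{\log_+^2t+4a^2}
=\max_{0\le\beta\le1}\ t^{\beta}\,e^{2\sqrt{1-\beta^2}\,a}.
\end{equation}
The second expression shows that $\Psi$ is nondecreasing in both variables,
that $M\mapsto\Psi(1/M,a)$ is convex on $(0,\infty)$, and that
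\begin{equation}\label{scale}
\Psi(Kt,a+b)\le Ke^{2b}\,\Psi(t,a)\qquad(K\ge1,\ b\ge0).
\end{equation}

\begin{defi}\label{energy}
Let $\eta$ be an Agmon function and $\nu$ a Borel probability measure on
$\partial X$. Put
\[
I_\nu(r)=\sup\sum_i\nu(A_i)\,
\Psi\Big(\frac{r^2\nu(A_i)}{\mu(A_i^r)},\ \inf_{A_i^r}\eta\Big),
\]
where the supremum is over countable families of disjoint Borel sets
$A_i\subset\partial X$ with $\nu(A_i)>0$. The \emph{energy} of $\nu$ is
\[
\cE(\nu)=\sum_{r\in\cD}r^2I_\nu(r),\qquad\cD=\{1,\tfrac12,\tfrac14,\dots\}.
\]
The boundary is \emph{negligible} (or of zero capacity) for $\eta$ if it
carries no probability measure of finite energy.
\end{defi}

Since $A^r$ increases with $r$, inequality (\ref{scale}) gives
\begin{equation}\label{mono}
I_\nu(r)\le4I_\nu(r')\qquad(r/2\le r'\le r).
\end{equation}

\section{Random paths to the boundary}

We parametrize paths by the length $s$ which remains before the boundary is
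reached, and we write $u(s)$, $\eta(s)$ for the values of $u$, $\eta$ along a
path.

\begin{defi}\label{pencil}
Let $u\ge0$ be continuous on $X$. A \emph{pencil} for $(u,\eta)$ is a random unit
speed path $\gamma:(0,L]\to X$ together with a random positive weight $\rho$ on
$(0,L)$. The path runs through whole edges, and $\rho$ is constant on each of
them. The parameters $L=s_0>s_1>\cdots$ of its vertices are called \emph{nodes}.
We require the following, almost surely and with nonrandom constants
$L_0,c_0>0$.
\begin{enumerate}
\item[(P1)] $L_0\le L<\infty$, and $\xi=\lim_{s\to0}\gamma(s)$ belongs to
$\partial X$.
\item[(P2)] $\EE\int_0^Lf(\gamma(s))\rho(s)\,ds\le\int_Xf\,d\mu$ for every Borel
function $f\ge0$.
\item[(P3)] $u$ is locally Lipschitz along $\gamma$, and for every node $s$
there is $F>0$ such that $-\rho u'\ge F$ almost everywhere on $(0,s)$ and
\[
F^{1+\beta}u(s)^{1-\beta}\ge c_0\,e^{2\sqrt{1-\beta^2}\,\eta(s)}
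\qquad(0\le\beta\le1).
\]
\end{enumerate}
\end{defi}

One may think of a tube of cross section $\rho$ carrying a current $F$. Property
(P2) says that the tubes fit together inside $X$.

\begin{theo}\label{exist}
Let $\eta$ be an Agmon function for $W\ge0$. If $H$ is not essentially
self-adjoint, then there is a pencil for $(u,\eta)$ for some
$u\in L^2(X,\mu)$.
\end{theo}

Take a nonzero $\psi\in l^2_\omega$ with $(H+1)\psi=0$. Put $u=|\psi|$ and fix a
vertex $o$ with $u(o)>0$. The triangle inequality gives
\[
\sum_{y\sim x}c_{xy}\big(u(y)-u(x)\big)\ge\omega_x^2\big(W(x)+1\big)u(x).
\]
We define the current leaving $x$ towards a neighbor $y$ by
\[
J(x,y)=c_{xy}\Big(u(y)-\big(1+\sigma_{xy}^2W(x)\big)u(x)\Big),
\]
and we put $J^\pm(x)=\sum_{y\sim x}\max(\pm J(x,y),0)$. By (\ref{adapted}),
\begin{equation}\label{out}
J^+(x)\ge J^-(x)+\omega_x^2u(x).
\end{equation}
The function $J$ is not antisymmetric, but since $W\ge0$,
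\begin{equation}\label{gain}
J(x,y)>0\quad\Longrightarrow\quad u(y)>u(x)\ \text{ and }\ -J(y,x)\ge J(x,y).
\end{equation}

Let $(x_n)$ be the Markov chain starting at $x_0=o$ which jumps from $x$ to $y$
with probability $\max(J(x,y),0)/J^+(x)$. It is defined for all $n$, because
$J^+(o)>0$ and $J^+(x_n)\ge J^-(x_n)>0$ for $n\ge1$. As $u(x_n)$ is strictly
increasing, no vertex is visited twice. Set
\[
F_0=J^+(o),\qquad F_{n+1}=F_n\,\frac{|J(x_{n+1},x_n)|}{J(x_n,x_{n+1})},\qquad
\theta_n=\frac{F_n}{J(x_n,x_{n+1})}.
\]
By (\ref{gain}), the sequence $(F_n)$ is nondecreasing. The proof of Theorem
\ref{exist} rests on two lemmas. The first allows us to regard $\theta_n$ as the
share of the $n$-th edge given to the path. The second measures the
amplification of the current across one edge.

\begin{lemm}\label{share}
For every edge $e$ we have
$\EE\sum_n\theta_n\mathbf 1_{\{x_n,x_{n+1}\}=e}\le1$.
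\end{lemm}

\begin{lemm}\label{edge}
Let $1\le P\le Q$, $t>P$, and $g\ge0$ with $\cosh^2g\le PQ$. Then
\[
\Big(\frac{Qt-1}{t-P}\Big)^{1+\beta}t^{1-\beta}\ge e^{2\sqrt{1-\beta^2}\,g}
\qquad(0\le\beta\le1).
\]
\end{lemm}

\begin{proof}[Proof of Lemma \ref{share}]
Let $f_N(x)=\sum_{n\le N}\EE[F_n\mathbf 1_{x_n=x}]$. We show by induction that
$f_N\le J^+$. This is clear for $N=0$, and $f_N(o)=J^+(o)$ for all $N$. For
$y\ne o$, the Markov property, (\ref{gain}) and (\ref{out}) give
\[
f_{N+1}(y)=\sum_{x:\,J(x,y)>0}\frac{f_N(x)}{J^+(x)}\,|J(y,x)|\le J^-(y)\le J^+(y).
\]
An edge $e$ has at most one orientation $[x,y]$ with $J(x,y)>0$. If it has none,
it is never used. Otherwise the expectation in the statement equals
$\lim_Nf_N(x)/J^+(x)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
By increasing $g$ we may assume $\cosh^2g=PQ$. The case $g=0$ is obvious, so let
$g>0$. Put $q=\sqrt{Q/P}\ge1$ and
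\[
\phi(s)=\frac{\sinh(g-s)+qt\sinh s}{\sinh g}\qquad(0\le s\le g).
\]
Then $\phi''=\phi>0$, $\phi(0)=1$, $\phi(g)=qt$, and
\[
\phi'(0)=\frac{q(t-P)}{\sinh g}>0,\qquad\phi'(g)=\frac{Qt-1}{\sinh g}.
\]
The derivative of $(1+\beta)\log\phi'+(1-\beta)\log\phi$ is
\[
(1+\beta)\frac{\phi}{\phi'}+(1-\beta)\frac{\phi'}{\phi}\ge2\sqrt{1-\beta^2}.
\]
Integration over $[0,g]$ gives the stated inequality with an additional factor
$q^{2\beta}\ge1$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Extend $u$ affinely to the edges. By (\ref{adapted}),
$\int u^2d\mu\le\frac12\|\psi\|^2$. Let $\gamma$ be the path through
$x_0,x_1,\dots$. On its edge $\{x,y\}=\{x_n,x_{n+1}\}$, put
$\rho=\theta_nc_{xy}\sigma_{xy}$. Lemma \ref{share} gives (P2) for the integral
along $\gamma$, whether or not its length is finite. On the same edge,
\begin{equation}\label{flux}
\rho|u'|=\theta_nc_{xy}\big(u(y)-u(x)\big)\ge F_n\ge F_0 .
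\end{equation}
Since $u$ increases from $u(o)$ along the path, the Cauchy--Schwarz inequality
shows that its length $L$ satisfies
\begin{equation}\label{length}
L^2\le\int_\gamma\rho u^2\int_\gamma\frac{|u'|}{F_0u^2}
\le\frac1{F_0u(o)}\int_\gamma\rho u^2 .
\end{equation}
By (P2), $L$ is almost surely finite, so the path converges in $\overline X$.
Its vertices are distinct, and every point of $X$ has a neighborhood containing
at most one vertex. The limit is therefore in $\partial X$. This proves (P1),
with $L_0$ the length of the shortest edge at $o$.

For (P3) we take $F=F_n$ at the node $s_n$. The first inequality follows from
(\ref{flux}) and the monotonicity of $(F_n)$. For the second, let $x=x_n$,
$y=x_{n+1}$ and
\[
t=\frac{u(y)}{u(x)},\qquad P=1+\sigma_{xy}^2\min(W(x),W(y)),\qquad
Q=1+\sigma_{xy}^2W(y).
\]
As $J(x,y)>0$, we have $t>1+\sigma_{xy}^2W(x)\ge P$ and
\[
\frac{F_{n+1}}{F_n}=\frac{Qt-1}{t-1-\sigma_{xy}^2W(x)}\ge\frac{Qt-1}{t-P}.
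\]
Lemma \ref{edge} applies with $g=\max(\eta(y)-\eta(x),0)$. Multiplying over the
edges, we get
\[
F_n^{1+\beta}u(x_n)^{1-\beta}\ge
F_0^{1+\beta}u(o)^{1-\beta}e^{2\sqrt{1-\beta^2}\,(\eta(x_n)-\eta(o))}.
\]
So (P3) holds with $c_0=\min(F_0,u(o))^2e^{-2\eta(o)}$.
\end{proof}

\section{The end point has a law of finite energy}

\begin{theo}\label{finite}
If $u\in L^2(X,\mu)$ and there is a pencil for $(u,\eta)$, then the law $\nu$ of
its end point $\xi$ has finite energy.
\end{theo}

We deduce this from an estimate on a single path. Put
\[
M(r)=\int_0^r\rho(s)\,ds,\qquad\eta_*(r)=\inf_{0<s<r}\eta(s),\qquad
Z(r)=r^2\,\Psi\Big(\frac{r^2}{M(r)},\eta_*(r)\Big).
\]

\begin{lemm}\label{path}
There is a constant $C$, depending only on $c_0$ and $p$, such that almost
surely
\[
\sum_{r\in\cD,\ r\le L}Z(r)\le C\int_0^L\rho u^2\,ds .
\]
\end{lemm}

\begin{proof}[Proof of Lemma \ref{path}]
We separate the scales $r$ into two classes.

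\emph{First case: $[r/2,r)$ contains a node $s$.} Let $F$ be given by (P3). Then
$u(r/4)\ge u(s)$, and the Cauchy--Schwarz inequality gives both
\[
u(r/4)\ge F\int_{r/4}^{r/2}\frac1\rho\ge\frac{Fr^2}{16M(r)}
\]
and
\[
\frac{r^2}{64}\le\int_{r/8}^{r/4}\rho u^2\int_{r/8}^{r/4}\frac{-u'}{Fu^2}
\le\frac1{Fu(r/4)}\int_{r/8}^{r/4}\rho u^2 .
\]
Hence, for every $\beta\in[0,1]$,
\[
\int_{r/8}^{r/4}\rho u^2\ge\frac{r^2}{64}\,F\,u(s)^{1-\beta}
\Big(\frac{Fr^2}{16M(r)}\Big)^{\beta}
\ge2^{-10}c_0\,r^2\Big(\frac{r^2}{M(r)}\Big)^{\beta}
e^{2\sqrt{1-\beta^2}\,\eta_*(r)}.
\]
By (\ref{psi}), the maximum of the right side over $\beta$ is $2^{-10}c_0Z(r)$.
The intervals $(r/8,r/4)$ are disjoint, so these scales are accounted for.

\emph{Second case: $s_{n+1}<r/2<r\le s_n$ for some $n$.} Let
$\sigma=s_n-s_{n+1}>r/2$ be the length of this edge, and $\rho_n$ the value of
$\rho$ on it. Then $M(r)\ge\rho_nr/2$, so $r^2/M(r)\le4\sigma/\rho_n$. Since
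$3r/4-s_{n+1}>r/4$, the concavity of the positive function $e^{-p\eta}$ gives
\[
\eta_*(r)\le\eta(3r/4)\le\eta(s_n)+\frac1p\log\frac{4\sigma}r .
\]
By (\ref{scale}),
$Z(r)\le4r^2(4\sigma/r)^{2/p}\,\Psi(\sigma/\rho_n,\eta(s_n))$. As $p>1$ and
$r<2\sigma$, the sum of $Z(r)$ over the scales belonging to this edge is at most
$C_p\,\sigma^2\Psi(\sigma/\rho_n,\eta(s_n))$.

On the other hand, let $F$ be given by (P3) at $s_n$. For $0<\tau<\sigma$ we have
$u(s_n-\tau)\ge\max(u(s_n),F\tau/\rho_n)$. Therefore
\[
\int_{s_{n+1}}^{s_n}\rho u^2\ge\rho_n\,u(s_n)^{1-\beta}
\int_0^\sigma\Big(\frac{F\tau}{\rho_n}\Big)^{1+\beta}d\tau
\ge\frac{c_0}3\,\sigma^2\Big(\frac\sigma{\rho_n}\Big)^{\beta}
e^{2\sqrt{1-\beta^2}\,\eta(s_n)}.
\]
It remains to maximize over $\beta$ and to sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $r\le L_0$, and let $A\subset\partial X$ be a Borel set with $\nu(A)>0$. If
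$\xi\in A$, then $\gamma(s)\in A^r$ for all $s<r$. So
$\eta_*(r)\ge\inf_{A^r}\eta$ on this event, and (P2) gives
\[
\EE\big[M(r)\mathbf 1_{\xi\in A}\big]\le\mu(A^r).
\]
We apply Jensen's inequality, conditionally on $\xi\in A$, to the convex
nonincreasing function $M\mapsto\Psi(r^2/M,\inf_{A^r}\eta)$:
\[
\EE\big[Z(r)\mathbf 1_{\xi\in A}\big]\ge
r^2\nu(A)\,\Psi\Big(\frac{r^2\nu(A)}{\mu(A^r)},\ \inf_{A^r}\eta\Big).
\]
If $\mu(A^r)=\infty$, this holds by monotonicity alone. Summing over disjoint
sets, we get $r^2I_\nu(r)\le\EE Z(r)$. Lemma \ref{path} and (P2) now yield
\[
\sum_{r\in\cD,\ r\le L_0}r^2I_\nu(r)\le C\int_Xu^2\,d\mu<\infty .
\]
The finitely many remaining terms of $\cE(\nu)$ are finite by (\ref{mono}).
\end{proof}

\section{Graphs with negligible boundary}

\begin{theo}\label{main}
Let $G$ be a connected, locally finite weighted graph with an adapted length,
and let $\eta$ be an Agmon function for $W\ge0$. If $\partial X$ is negligible
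for $\eta$, then $H$ is essentially self-adjoint on $C_0(V)$, whatever the
magnetic potential $\alpha$.

This is the case if $\partial X$ is empty, or if (\ref{test}) holds with
$a(r)=\inf_{\{D<r\}}\eta$.
\end{theo}

\begin{proof}
If $H$ is not essentially self-adjoint, Theorems \ref{exist} and \ref{finite}
provide a probability measure of finite energy on $\partial X$. This proves the
first assertion. For any probability measure $\nu$, the family consisting of
$\partial X$ alone gives $\Psi(r^2/v(r),a(r))\le I_\nu(r)$. By (\ref{mono}), the
integral in (\ref{test}) is then at most a constant times $\cE(\nu)$.
\end{proof}

For $S\subset\partial X$, let
\[
\mathcal H_k(S)=\lim_{\delta\to0}\ \inf\sum_i\frac{\mu(A_i^{r_i})}{r_i^k},
\]
where the infimum is over countable covers of $S$ by Borel sets
$A_i\subset\partial X$ and over numbers $0<r_i\le\delta$. Taking a single set, we
see that $\mathcal H_k$ is at most the lower Minkowski content of codimension
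$k$. Taking balls $B(z_i,r_i)$, we see that it is at most the Hausdorff measure
of codimension $k$, built on the gauge $\mu(B(z,2r))/r^k$.

\begin{coro}\label{cor}
Let $2<k\le4$ and $\beta=k/2-1$. Assume that, for some constant $C$,
\[
W\ge\frac{k(4-k)}{8D^2}-C .
\]
Then $H$ is essentially self-adjoint under either of the following conditions:
\begin{enumerate}
\item[(i)] $\displaystyle\int_0^1\Big(\frac{r^k}{v(r)}\Big)^{\beta}\frac{dr}r=\infty$;
\item[(ii)] $\partial X$ is a countable union of Borel sets $S$ with
$\mathcal H_k(S)<\infty$.
\end{enumerate}
\end{coro}

\begin{proof}
We may take $C=0$. Put $\lambda=\sqrt{1-\beta^2}$, so that
$\lambda^2=k(4-k)/4<1$, and take $\eta$ from Proposition \ref{inverse}. Suppose
that $\cE(\nu)<\infty$. Since $2+2\beta-2\lambda^2=k\beta$, formula (\ref{psi})
gives, for $r\le1$ and disjoint $A_i$,
\begin{equation}\label{wolff}
\sum_i\nu(A_i)^{1+\beta}\Big(\frac{r^k}{\mu(A_i^r)}\Big)^{\beta}\le r^2I_\nu(r).
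\end{equation}
With the single set $\partial X$ and (\ref{mono}), this contradicts (i).

Under (ii), choose $S$ with $\nu(S)>0$ and $\mathcal H_k(S)<\infty$. For each
$\delta\in(0,1)$ there is a cover of $S$ with $r_i\le\delta$ and
$\sum_i\mu(A_i^{r_i})/r_i^k\le K$, where $K$ does not depend on $\delta$. At the
cost of a factor $2^k$ in $K$, we may take the $A_i$ disjoint and the $r_i$ in
$\cD$. H\"older's inequality and (\ref{wolff}) give
\[
\nu(S)^{1+\beta}\le K^{\beta}\sum_i\nu(A_i)^{1+\beta}
\Big(\frac{r_i^k}{\mu(A_i^{r_i})}\Big)^{\beta}
\le K^\beta\sum_{r\in\cD,\ r\le\delta}r^2I_\nu(r).
\]
The right side tends to $0$ with $\delta$, a contradiction.
\end{proof}

Condition (i) contains both (\ref{four}) and (\ref{codim}).

\begin{rem}
The paths of Section 3 stay in the component $U$ of $\{x\in V;\,u(x)\ge u(o)\}$
which contains $o$. This set is infinite, and $\sum_{x\in U}\omega_x^2<\infty$.
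So in Theorem \ref{main} it suffices to check negligibility with $\mu$ restricted
to the edges of $U$, for each infinite connected set $U$ of finite weight. If
every ray has infinite weight, there is no such set, and we recover the theorem
of Keller and Lenz \cite{KL} for locally finite graphs. Their criterion and
metric completeness are independent of each other \cite[Remark 6.4]{To}; here
both come from one argument.
\end{rem}

\section{Riemannian manifolds}

In this section $X$ is any connected Riemannian manifold without boundary, and
$\mu$ is a measure with smooth positive density. We consider on $C_c^\infty(X)$
the operator $H=(d+i\alpha)^*(d+i\alpha)+W$, where the one-form $\alpha$ and the
function $W$ are real and smooth. For $W\ge0$, an Agmon function is a locally
Lipschitz function $\eta\ge0$ with $|\nabla\eta|^2\le W$ almost everywhere, for
instance the Agmon distance to a point. The definitions of $\partial X$, $D$, $v$
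and $\cE$ are unchanged.

\begin{theo}\label{manifold}
Theorem \ref{main} holds in this setting. So does Corollary \ref{cor}, with the
assumption $W\ge k(4-k)/(4D^2)-C$.
\end{theo}

\begin{proof}
We construct a random path satisfying (P1)--(P3), every $s\in(0,L]$ being a
node. Only the first case of Lemma \ref{path} then occurs, and the proofs of
Theorem \ref{finite}, Theorem \ref{main} and Corollary \ref{cor} apply as they
stand. In the last one, $\eta=\lambda\log_+(1/D)$ is an Agmon function because
$|\nabla D|\le1$.

If $H$ is not essentially self-adjoint, $(H+1)\psi=0$ has a nonzero solution in
$L^2(\mu)$, which is smooth. On $\{\psi\ne0\}$ the function $u=|\psi|$ is smooth
and satisfies Kato's inequality
\[
\dv\nabla u\ge(W+1)u,
\]
where the divergence is taken with respect to $\mu$. In particular $\nabla u\ne0$
at some point where $u=u_0>0$. Let $\Sigma$ be a small relatively compact
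neighborhood of this point in the hypersurface $\{u=u_0\}$, and let $dS$ be the
area induced by $\mu$. Put $F_0=\int_\Sigma|\nabla u|\,dS$, and choose
$z\in\Sigma$ at random with law $d\mathbb P=F_0^{-1}|\nabla u|\,dS$.

Let $\varphi_t(z)$, $0\le t<T(z)$, be the maximal integral curve of $\nabla u$ in
$\{u>0\}$. As $u$ is strictly increasing along these curves, the map
$(z,t)\mapsto\varphi_t(z)$ is injective. By Liouville's formula, it pulls $\mu$
back to $F\,dt\,d\mathbb P$, where
\[
F=F_0\exp\int_0^t(\dv\nabla u)(\varphi_{t'}(z))\,dt'.
\]
So (P2) holds with $\rho=F/|\nabla u|$. If a dot denotes the derivative with
respect to arc length from $z$, then
\[
\rho\,\dot u=F,\qquad\dot F>0,\qquad\frac{\dot F}F\cdot\frac{\dot u}u\ge W.
\]
It follows that, almost everywhere on the curve,
\[
(1+\beta)\frac{\dot F}F+(1-\beta)\frac{\dot u}u\ge2\sqrt{(1-\beta^2)W}
\ge2\sqrt{1-\beta^2}\,\dot\eta .
\]
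This gives (P3) with $c_0=\min(F_0,u_0)^2\exp(-2\sup_\Sigma\eta)$.

Finally, $F_0u_0^2\,T(z)\le\int_0^{T(z)}u^2F\,dt$, which is almost surely finite.
So the curve leaves every compact subset of $\{u>0\}$. Since it stays in the
closed set $\{u\ge u_0\}$, it leaves every compact subset of $X$. Its length is
finite, as in (\ref{length}). It therefore converges to a point of $\partial X$,
and (P1) holds with $L_0=\inf_\Sigma D>0$.
\end{proof}

\begin{rem}
Let $X$ be the regular part of an irreducible projective variety of complex
dimension $n$, with the Fubini--Study metric. Assume that the singular set $S$
has dimension at most $n-2$, as it does for a normal variety. By Lelong's volume
bounds, $S$ is covered by $O(r^{4-2n})$ balls of radius $r$, and a ball of radius
$2r$ meets $X$ in volume $O(r^{2n})$. As $D$ is at least the ambient distance to
$S$, we get $v(r)=O(r^4)$. Thus the Laplace--Beltrami operator is essentially
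self-adjoint on $C_c^\infty(X)$. The same holds for every smooth metric on $X$
which is quasi-isometric to this one.
\end{rem}

\section{Necessity and sharpness}

We return to graphs. Balls are open balls of $\overline X$, and
$\mu(\partial X)=0$. For a probability measure $\nu$ on $\partial X$, put
\[
N_\nu(r)=\int\frac{\nu(B(\xi,r))}{\mu(B(\xi,r))}\,d\nu(\xi).
\]

\begin{theo}\label{converse}
Assume that $\sigma$ is bounded and that
$\omega_x^2\le C\sum_{y\sim x}c_{xy}\sigma_{xy}^2$ on $V$. Assume also that, for
all $z\in\overline X$, all $r>0$ and all Lipschitz functions $f$,
\begin{gather*}
\mu(B(z,2r))\le C\mu(B(z,r))<\infty,\\
\inf_{b\in\mathbb R}\int_{B(z,r)}|f-b|^2d\mu\le Cr^2\int_{B(z,2r)}|f'|^2d\mu .
\end{gather*}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta_{\omega,c}$ is essentially self-adjoint;
\item[(ii)] $H$ is essentially self-adjoint for all $\alpha$ and all $W$ bounded
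from below;
\item[(iii)] $\partial X$ is negligible for $\eta=0$;
\item[(iv)] $\int_0^1r^3N_\nu(r)\,dr=\infty$ for every probability measure $\nu$
on $\partial X$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{main} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is
trivial.

(iv)$\Rightarrow$(iii). Take a maximal $r$-separated set $(z_i)$ in $\partial X$
and a Borel partition of $\partial X$ into sets $A_i\subset B(z_i,r)$. Let
$m_i=\mu(B(z_i,2r))\ge\mu(A_i^r)$. If $\xi\in A_i$ and $B(\xi,r)$ meets $A_j$,
then $d(z_i,z_j)<3r$. By doubling, each $i$ has a bounded number of such $j$, and
the numbers $m_i$, $m_j$, $\mu(B(\xi,r))$ are comparable. Since
$\Psi(t,0)\ge t$,
\[
N_\nu(r)\le C\sum_i\frac{\nu(A_i)^2}{m_i}\le Cr^{-2}I_\nu(r).
\]
By (\ref{mono}), the integral in (iv) is at most $C\cE(\nu)$.

(i)$\Rightarrow$(iv). Suppose that the integral is finite for some $\nu$. Closed
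balls of the complete doubling space $\overline X$ are compact, so after a
restriction we may assume that $\nu$ has compact support.

The closure of $\int|f'|^2d\mu$, defined on Lipschitz functions with compact
support in $\overline X$, is a regular strongly local Dirichlet form with
intrinsic distance $d$. By Sturm's theorem \cite{St}, doubling and the Poincar\'e
inequality imply that such a form has a continuous heat kernel satisfying
\[
0\le h_t(z,z')\le\frac{C}{\mu(B(z,\sqrt t))}\,e^{-d(z,z')^2/(Ct)}\qquad(t>0).
\]
Put $u(z)=\int\!\int_0^\infty e^{-t}h_t(z,\xi)\,dt\,d\nu(\xi)$. This function is
nonnegative, it is not almost everywhere zero, and
\[
\int u^2d\mu=\iint\Big(\int_0^\infty te^{-t}h_t(\xi,\zeta)\,dt\Big)
d\nu(\xi)\,d\nu(\zeta).
\]
Write $t=r^2$ and $\delta=d(\xi,\zeta)$. For $r<\delta$, doubling gives
$h_{r^2}(\xi,\zeta)\le C/\mu(B(\xi,2\delta))$. This range thus contributes at most
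$C\int_\delta^{2\delta}r^3dr/\mu(B(\xi,r))$ to the inner integral. On the support
of $\nu$, the whole inner integral is therefore at most
\[
C+C\int_{\min(\delta,1)}^1\frac{r^3\,dr}{\mu(B(\xi,r))}.
\]
Hence $\int u^2d\mu\le C+C\int_0^1r^3N_\nu(r)\,dr<\infty$.

Let $f$ be continuous with compact support in $X$ and smooth on closed edges.
Assume that its outgoing derivatives satisfy the Kirchhoff condition
$\sum_{y\sim x}c_{xy}\sigma_{xy}\partial_{xy}f(x)=0$ at each vertex. Then $f$ is in
the domain of the generator, and
\[
f(z)=\int_0^\infty e^{-t}\int h_t(z,\cdot)\,(f-f'')\,d\mu\,dt
\]
for every $z\in\overline X$, both sides being continuous. It follows that
$\int u\,(f-f'')\,d\mu=\int f\,d\nu=0$. So, up to a null set, $u''=u$ on the
edges, and $u$ is continuous and satisfies the Kirchhoff condition at the
vertices.

We now pass to the vertices, as in \cite{KN}. Solving $u''=u$ on each edge, we
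find that $u|_V\ne0$ and $Tu=0$, where
\[
(Tf)(x)=\frac1{\omega_x^2}\sum_{y\sim x}\frac{c_{xy}\sigma_{xy}}{\sinh\sigma_{xy}}
\big(f(x)\cosh\sigma_{xy}-f(y)\big).
\]
At distance $s$ from $x$ on an edge of length $\sigma$ we have
$u\ge u(x)\sinh(\sigma-s)/\sinh\sigma$. The assumptions on $\sigma$ and $\omega$
thus give $u|_V\in l^2_\omega$. They also give, for $f\in C_0(V)$ and some
$\varepsilon>0$,
\[
\langle Tf,f\rangle\ge\sum_{\{x,y\}\in E}c_{xy}\sigma_{xy}\tanh\frac{\sigma_{xy}}2
\big(|f(x)|^2+|f(y)|^2\big)\ge\varepsilon\|f\|^2 .
\]
Hence $T$ is not essentially self-adjoint. Both $|\sigma\coth\sigma-1|$ and
$|\sigma/\sinh\sigma-1|$ are at most $\sigma^2$, so $T-\Delta_{\omega,c}$ is
bounded by (\ref{adapted}). Therefore (i) fails.
\end{proof}

The next two examples live on the graph $\N$, where $c_n$ and $\sigma_n$ refer to
the edge $\{n,n+1\}$. We use Weyl's alternative \cite{Te}: if all solutions of
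$(Hf)(n)=0$, $n\ge1$, belong to $l^2_\omega$, then $H$ is not essentially
self-adjoint.

\begin{rem}
\emph{The constant in (\ref{codim}) is optimal.} Let $2<k<4$ and
$0<b<k(4-k)/8$. For $0<q<1$, take
\[
\sigma_n=(1-q)q^n,\qquad c_n=(1-q)^{-2}q^{(k-2)n},\qquad
\omega_n^2=(1+q^{-k})q^{kn}.
\]
This length is adapted, $D(n)=q^n$ and $v(r)=O(r^k)$. For $W=b/D^2$, the sequence
$z^n$ is a solution when
\[
(z-1)\big(1-q^{2-k}/z\big)=b(1-q)^2(1+q^{-k}).
\]
The left side tends to $+\infty$ as $z\to0^+$ and vanishes at $z=1$. As $q\to1$,
its value at $z=q^{-k/2}$ is equivalent to $\frac14k(4-k)(1-q)^2$, while the right
side is equivalent to $2b(1-q)^2$. So for $q$ close to $1$ there are two distinct
roots in $(0,q^{-k/2})$, and $H$ is not essentially self-adjoint.
\end{rem}

\begin{rem}
\emph{Condition (\ref{four}) is optimal.} Let $\phi$ be any positive
nondecreasing function with $\int_0^1r^3dr/\phi(r)<\infty$. The numbers
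\[
\varepsilon_n=\sum_{j\ge0}2^{-|n-j|}\frac{16^{-j}}{\phi(2^{-j-1})}
\]
are summable, and $1/2\le\varepsilon_{n+1}/\varepsilon_n\le2$. Take
$\sigma_n=2^{-n-1}$ and $c_n=4^{-n}/\varepsilon_n$, and define $\omega$ by equality
in (\ref{adapted}). The masses $c_n\sigma_n^2$ are at most $\phi(2^{-n-1})/4$, and
they decrease at least by a factor $8$ at each step. Hence $v\le\phi$ on $(0,1]$.
On the other hand, $\omega_n^2\asymp16^{-n}/\varepsilon_n$, so both solutions $1$
and $\sum_{j<n}1/c_j\le4^n\varepsilon_n$ are in $l^2_\omega$. Thus
$\Delta_{\omega,c}$ is not essentially self-adjoint.
\end{rem}

\begin{rem}
\emph{The square root in (\ref{test}) is exact, for every ratio of its two
terms.} Let $0\le\kappa\le1$. On the manifold $(0,\infty)$, take a smooth function
$Y>0$ with $Y'<0$ and $r|Y'(r)|\asymp1$ on $(0,1]$. Put
\[
d\mu=\frac{e^{-(1-\kappa)Y}}{|Y'|}\,dr,\qquad W=\kappa Y'^2,\qquad
\eta=\sqrt\kappa\,Y .
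\]
Then $\log(r^2/v(r))=(1-\kappa)Y(r)+O(1)$ on $(0,1]$, so the integrand of
(\ref{test}) is comparable to $re^{(1+\kappa)Y}$. The equation $Hf=0$ has the
solutions $e^{Y}$ and $e^{-\kappa Y}$. Both are square integrable near $0$ exactly
when $\int_0^1re^{(1+\kappa)Y}dr<\infty$. By Weyl's alternative and Theorem
\ref{manifold}, condition (\ref{test}) is necessary and sufficient for all these
operators.
\end{rem}

\begin{rem}
\emph{There is no converse on general graphs.} At each vertex $x_n$ of the graph
$\N$, attach a square $x_ny_nz_ny_n'$. Take $c\equiv1$, with $\omega=1$ at $z_n$ and
$\omega=10^{-n}$ at $x_n$, $y_n$, $y_n'$. A solution of
$(\Delta_{\omega,c}+1)f=0$ satisfies
\[
f(y_n)=f(y_n')=\frac{f(x_n)}{4/3+100^{-n}},\qquad f(z_n)=\tfrac23f(y_n),
\]
and it is determined by $f(x_0)$. If $f(x_0)=1$, then $f(x_n)$ increases, so
$f(z_n)\ge2/7$ and $f\notin l^2_\omega$. Thus $\Delta_{\omega,c}$ is essentially
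self-adjoint.

Now keep $W=0$, and take $e^{i\alpha}=-1$ on the edges $\{y_n',z_n\}$ and
$\alpha=0$ elsewhere. Then $(H+1)f=0$ has a solution with
\[
f(z_n)=0,\qquad f(y_n)=f(y_n')=\frac{f(x_n)}{2+100^{-n}},\qquad1\le f(x_n)\le5^n,
\]
which belongs to $l^2_\omega$. So (i) holds in Theorem \ref{converse}, while (ii)
and (iii) fail. Question 1 of \cite{CTT3} asks whether essential
self-adjointness of the Laplacian survives the introduction of a magnetic field.
The answer is negative for general graphs, even of bounded degree, and positive
for the graphs of Theorem \ref{converse}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon: \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Princeton University Press (1982).

\bibitem{BLV} A. Bisterzo, S. Lincastri \& G. Veronelli: $L^p$-Liouville
properties and realizations of Schr\"odinger operators on incomplete Riemannian
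manifolds, arXiv:2610.29514.

\bibitem{BV} A. Bisterzo \& G. Veronelli: $L^p$ positivity preservation and
self-adjointness on incomplete Riemannian manifolds, arXiv:2310.11118.

\bibitem{CdV} Y. Colin de Verdi\`ere: Pseudo-laplaciens I, \emph{Ann. Inst.
Fourier} \textbf{32}, 275--286 (1982).

\bibitem{CTT2} Y. Colin de Verdi\`ere, N. Torki-Hamza \& F. Truc: Essential
self-adjointness for combinatorial Schr\"odinger operators II. Metrically non
complete graphs, \emph{Math. Phys. Anal. Geom.} \textbf{14}, 21--38 (2011).

\bibitem{CTT3} Y. Colin de Verdi\`ere, N. Torki-Hamza \& F. Truc: Essential
self-adjointness for combinatorial Schr\"odinger operators III. Magnetic fields,
\emph{Ann. Fac. Sci. Toulouse Math.} \textbf{20}, 599--611 (2011).

\bibitem{Fo} M. Folz: Volume growth and stochastic completeness of graphs,
\emph{Trans. Amer. Math. Soc.} \textbf{366}, 2089--2119 (2014).

\bibitem{Ga} M. P. Gaffney: A special Stokes's theorem for complete Riemannian
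manifolds, \emph{Ann. of Math.} \textbf{60}, 140--145 (1954).

\bibitem{GHHS1} Q. Gu, L. Hao, X. Huang \& Y. Sun: Flow decomposition, Green
testing, and Lane--Emden inequalities on weighted graphs, arXiv:2604.24932.

\bibitem{GHHS2} Q. Gu, L. Hao, X. Huang \& Y. Sun: Flow decomposition and
stochastic completeness of weighted graphs, arXiv:2609.26138.

\bibitem{HMS} M. Hinz, J. Masamune \& K. Suzuki: Removable sets and
$L^p$-uniqueness on manifolds and metric measure spaces, arXiv:2204.01378.

\bibitem{HKMW} X. Huang, M. Keller, J. Masamune \& R. K. Wojciechowski: A note on
self-adjoint extensions of the Laplacian on weighted graphs, \emph{J. Funct.
Anal.} \textbf{265}, 1556--1578 (2013).

\bibitem{KL} M. Keller \& D. Lenz: Dirichlet forms and stochastic completeness of
graphs and subgraphs, \emph{J. reine angew. Math.} \textbf{666}, 189--223 (2012).

\bibitem{KN} A. Kostenko \& N. Nicolussi: \emph{Laplacians on infinite graphs},
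Mem. Eur. Math. Soc. \textbf{3} (2023).

\bibitem{LP} R. Lyons \& Y. Peres: \emph{Probability on trees and networks},
Cambridge University Press (2016).

\bibitem{Ma} J. Masamune: Essential self-adjointness of Laplacians on Riemannian
manifolds with fractal boundary, \emph{Comm. Partial Differential Equations}
\textbf{24}, 749--757 (1999).

\bibitem{MT} O. Milatovic \& F. Truc: Self-adjoint extensions of discrete magnetic
Schr\"odinger operators, \emph{Ann. Henri Poincar\'e} \textbf{15}, 917--936 (2014).

\bibitem{NN} G. Nenciu \& I. Nenciu: On confining potentials and essential
self-adjointness for Schr\"odinger operators on bounded domains in $\mathbb R^n$,
\emph{Ann. Henri Poincar\'e} \textbf{10}, 377--394 (2009).

\bibitem{PVV} S. Pigola, D. Valtorta \& G. Veronelli: Approximation, regularity
and positivity preservation on Riemannian manifolds, arXiv:2301.05159.

\bibitem{PRS} D. Prandi, L. Rizzi \& M. Seri: Quantum confinement on non-complete
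Riemannian manifolds, \emph{J. Spectr. Theory} \textbf{8}, 1221--1280 (2018).

\bibitem{RS} M. Reed \& B. Simon: \emph{Methods of modern mathematical physics
II. Fourier analysis, self-adjointness}, Academic Press (1975).

\bibitem{Sc} M. Schmidt: On the existence and uniqueness of self-adjoint
realizations of discrete (magnetic) Schr\"odinger operators, in \emph{Analysis and
geometry on graphs and manifolds}, London Math. Soc. Lecture Note Ser.
\textbf{461}, 250--327 (2020).

\bibitem{St} K.-T. Sturm: Analysis on local Dirichlet spaces III. The parabolic
Harnack inequality, \emph{J. Math. Pures Appl.} \textbf{75}, 273--297 (1996).

\bibitem{Te} G. Teschl: \emph{Jacobi operators and completely integrable
nonlinear lattices}, Amer. Math. Soc. (2000).

\bibitem{To} N. Torki-Hamza: Essential self-adjointness for combinatorial
Schr\"odinger operators I. Metrically complete graphs, arXiv:1201.4644; French
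version in \emph{Confluentes Math.} \textbf{2}, 333--350 (2010).

\end{thebibliography}

\end{document}
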